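\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\capa}{\mathsf{cap}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{Strongly Popular $b$-Matchings, Ties, and Extended Formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G=(A\cup B,E)$ be a bipartite graph in which every vertex has a capacity and ranks its incident edges, possibly with ties. A $b$-matching is {\em strongly popular} if it wins its election against every other $b$-matching. Polynomial time algorithms for finding one were known when all capacities are~1 (Brandt and Bullinger) and when the ties are restricted (Kir\'aly and M\'esz\'aros-Karkus). We give a polynomial time algorithm for arbitrary capacities and arbitrary ties on both sides. It also handles lower quotas.

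The obstacle is that the vote of a vertex with several partners is not linear in the edge incidence vector. We sandwich a skew-symmetric function between the worst and the best way of casting this vote, and we make this function bilinear on a compact extended formulation. This yields a symmetric zero-sum game that can be solved by linear programming. An equilibrium of this game reveals the degrees of the strongly popular $b$-matching, and an equilibrium of a second such game reveals its edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(A\cup B,E)$ be a bipartite graph with $m$ edges, and let $\delta(v)$ be the set of edges incident to a vertex $v$. Each vertex $v$ has a weak order on $\delta(v)$, that is, a ranking that may contain ties. It also has integer quotas $0\le\low(v)\le\capa(v)$. For $M\subseteq E$, write $M(v)=M\cap\delta(v)$. We call $M$ a {\em $b$-matching} if $\low(v)\le|M(v)|\le\capa(v)$ for all $v$. The usual many-to-many model is the case $\low\equiv0$. It describes, for instance, students who take several courses or residents who are assigned to hospitals.

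\smallskip

\noindent{\bf Voting with Several Partners.}
Popularity compares two outcomes by an election in which the vertices are the voters. We use the voting rule of Brandl and Kavitha~\cite{BK19}. Let $\bot$ stand for an empty position, which every vertex ranks below all its edges. For $e,f\in\delta(v)\cup\{\bot\}$, let $s_v(e,f)$ be $1$ if $v$ prefers $e$, let it be $-1$ if $v$ prefers $f$, and let it be $0$ otherwise.

Given $X,Y\subseteq\delta(v)$, add copies of $\bot$ to the smaller of $X\setminus Y$ and $Y\setminus X$ until the two have equal size. A {\em pairing} of $(X,Y)$ is a bijection between the two resulting collections. Its {\em value} is the sum of $s_v(e,f)$ over its pairs $(e,f)$, where $e$ is on the side of $X$. Define
\[
\vote_v(X,Y)=\text{the least value of a pairing of }(X,Y),
\qquad
\Delta(M,N)=\sum_{v\in A\cup B}\vote_v(M(v),N(v)).
\]

\begin{definition}\label{def:strong}
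A $b$-matching $M$ is {\em popular} if $\Delta(M,N)\ge0$ for all $b$-matchings $N$. It is {\em strongly popular} if $\Delta(M,N)>0$ for all $b$-matchings $N\ne M$.
\end{definition}

Thus a strongly popular $b$-matching is a Condorcet winner, however the vertices pair up their edges. Reversing a pairing negates its value, so $\Delta(M,N)+\Delta(N,M)\le0$. Hence there is at most one strongly popular $b$-matching.

\smallskip

\noindent{\bf Ties.}
With ties, it is NP-hard to decide if a popular matching exists, even when all capacities are~1~\cite{BIM10,CHK17}. Bir\'o, Irving, and Manlove~\cite{BIM10} asked about the complexity of finding a {\em strongly} popular matching in the presence of ties. Kir\'aly and M\'esz\'aros-Karkus~\cite{KM20} studied this question for bipartite $b$-matchings and gave polynomial time algorithms under restrictions on the ties. Brandt and Bullinger~\cite{BB22} then solved the case of unit capacities with arbitrary ties. To our knowledge, the problem with both general capacities and arbitrary ties has remained open.

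\subsection{Our Results and Techniques}

Our main result settles this problem.

\begin{theorem}\label{thm:main}
Given a bipartite graph with arbitrary quotas and arbitrary weak orders, we can find a strongly popular $b$-matching, or decide that none exists, in polynomial time.
\end{theorem}

For unit capacities, $\Delta$ extends to a skew-symmetric bilinear form on the matching polytope. A strongly popular matching is then the unique equilibrium of a zero-sum game, and it can be found by linear programming~\cite{BB22}.

This argument breaks down at capacity~2. Suppose $v$ ranks $e_1\succ e_2\succ e_3\succ e_4$, and let $Y=\{e_1,e_3\}$. Each of the sets
\[
\{e_1,e_2\},\qquad\{e_3,e_4\},\qquad\{e_1,e_4\},\qquad\{e_2,e_3\}
\]
differs from $Y$ by one swap, so there is no choice of pairing. Their votes against $Y$ are $+1,-1,-1,-1$. The incidence vectors of the first two sets have the same sum as those of the last two, but the corresponding votes add up to $0$ and $-2$. So no rule for choosing pairings makes the vote affine in the edge variables.

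We overcome this in three steps.
\begin{enumerate}
\item We choose a pairing whose value is skew-symmetric and is a sum of terms that each depend only on two consecutive {\em prefix counts} of the two sets. A prefix count is the number of chosen edges in the top few classes of a preference list. This value is bilinear in variables that record such counts.
\item We optimize over a compact relaxation $\Q$ in these variables. Its points need not be lotteries over $b$-matchings. Nevertheless, a flow decomposition shows that a strongly popular $b$-matching never loses to a point of $\Q$.
\item A strongly popular $b$-matching may tie with other points of $\Q$, but only with points that have the same degrees. So one equilibrium gives us its degrees. Once the degrees are fixed, these ties disappear.
\end{enumerate}

Section~\ref{sec:algo} proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} extends it to elections among min-cost $b$-matchings and to partial orders at vertices of bounded capacity. It also treats weighted voters under a more permissive pairing rule. All our results are for bipartite graphs.

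\subsection{Background and Related Results}

Popular matchings were introduced by G\"ardenfors~\cite{Gar75}. Kavitha, Mestre, and Nasre~\cite{KMN11} showed that popular mixed matchings are equilibria of a zero-sum game and can be computed by linear programming. The idea of finding a strongly popular matching as such an equilibrium is due to Brandt and Bullinger~\cite{BB22}. Their algorithm also works in non-bipartite graphs with unit capacities, and it is the closest precursor of ours.

\smallskip

\noindent{\em Capacities.}
For strict preferences, Brandl and Kavitha~\cite{BK19} gave an efficient algorithm for max-size popular $b$-matchings. Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY24} treated matroid constraints and compared several pairing rules. Testing popularity through alternating paths and cycles is a standard technique; see~\cite{BIM10,BK19,KM20}. We prove the version that we need in Section~\ref{sec:prelim}.

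\smallskip

\noindent{\em Extended Formulations.}
Recording running counts by a flow in a layered network is a standard way to build extended formulations~\cite{MRC90}. Behnezhad et al.~\cite{BDD17} used it to write the Colonel Blotto game as a compact linear program. We use one such network at each vertex.

\section{Preliminaries}\label{sec:prelim}

We may assume that $G$ has no isolated vertex and that $\capa(v)\le|\delta(v)|$ for all $v$. The incidence vector of $M\subseteq E$ is $\chi^M$, and $y(F)=\sum_{e\in F}y_e$ for $F\subseteq E$. For a number $h$, let $h^+=\max(h,0)$ and $h^-=\max(-h,0)$. A set $X\subseteq\delta(v)$ is {\em feasible} if $\low(v)\le|X|\le\capa(v)$. Note that $\Delta(M,N)$ does not depend on the quotas.

\subsection{The Exchange Digraph}

Fix a $b$-matching $M$. An {\em exchange at $v$} is a pair of one of the following forms, where $e\in M(v)$ and $f\in\delta(v)\setminus M$:
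\begin{itemize}
\item $(e,f)$;
\item $(\bot,f)$, provided $|M(v)|<\capa(v)$;
\item $(e,\bot)$, provided $|M(v)|>\low(v)$.
\end{itemize}
If $Y\subseteq\delta(v)$ is feasible, then every pair in a pairing of $(M(v),Y)$ is an exchange at $v$.

The digraph $H_M$ has a node for each edge of $G$. It also has a source $\sigma_v$ and a sink $\tau_v$ for each vertex $v$. Each exchange $(g,g')$ at $v$ gives an arc with label $v$ and cost $s_v(g,g')$. This arc goes from $g$ to $g'$ if $v\in A$, and from $g'$ to $g$ if $v\in B$. Here $\bot$ is read as $\sigma_v$ when it is the tail, and as $\tau_v$ when it is the head.

Consider an edge $ab$ with $a\in A$ and $b\in B$. If $ab\in M$, then all arcs entering the node $ab$ have label $b$ and all arcs leaving it have label $a$. If $ab\notin M$, the labels are the other way round.

Paths and cycles in $H_M$ are simple and directed. A path from $\sigma_u$ to $\tau_v$ is {\em open} if $u\ne v$ and {\em closed} if $u=v$. For a cycle or source-sink path $R$, let $M\oplus R$ be the symmetric difference of $M$ with the set of edges of $G$ that are nodes of $R$.

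\begin{lemma}\label{lem:char}
A $b$-matching $M$ is strongly popular if and only if every cycle and every open path in $H_M$ has positive cost. In this case, every closed path has non-negative cost.
\end{lemma}

\begin{proof}
Suppose $M$ is strongly popular. Let $R$ be a cycle or an open path, and let $N=M\oplus R$. Every edge of $G$ on $R$ meets exactly two arcs of $R$, one labeled by each of its endpoints. So the arcs with label $v$ use each edge of $M(v)\oplus N(v)$ exactly once.

At most one of these arcs involves $\bot$, since the two ends of an open path have different labels. Hence they form a pairing of $(M(v),N(v))$. The conditions on the exchanges $(\bot,f)$ and $(e,\bot)$ ensure that $N(v)$ is feasible. Thus $N\ne M$ is a $b$-matching, and $\cost(R)\ge\Delta(M,N)\ge1$.

Now let $R$ be a closed path from $\sigma_v$ to $\tau_v$. Its two end arcs are exchanges $(e,\bot)$ and $(\bot,f)$ at $v$, and their costs add up to $0$. Replacing them by the arc of the exchange $(e,f)$ gives a cycle $R'$. So
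\[
\cost(R)=\cost(R')-s_v(e,f)\ge1-1=0.
\]

Conversely, suppose all cycles and open paths have positive cost. Let $N\ne M$ be a $b$-matching, and take a least-value pairing of $(M(v),N(v))$ at each $v$. Among the corresponding arcs, exactly one enters and exactly one leaves each node in $M\oplus N$. So these arcs split into a non-empty family of cycles and source-sink paths, whose total cost is $\Delta(M,N)$. A pairing adds copies of $\bot$ to one side only, so no vertex $v$ uses both $\sigma_v$ and $\tau_v$. Hence all these paths are open, and $\Delta(M,N)>0$. \qed
\end{proof}

\begin{corollary}\label{cor:test}
We can test in polynomial time whether a given $b$-matching is strongly popular.
\end{corollary}

\begin{proof}
A cycle in $H_M$ has at most $m$ arcs. So it has cost at most $0$ if and only if it becomes negative when each arc cost $c$ is replaced by $(m+1)c-1$. If there is no such cycle, compute the distances from $\sigma_u$ to $\tau_v$ for all $u\ne v$ under the original costs. \qed
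\end{proof}

\section{Our Algorithm}\label{sec:algo}

We prove Theorem~\ref{thm:main} in this section. We first define the skew-symmetric vote and the game that it induces, and then state the algorithm. The two technical lemmas, Lemma~\ref{lem:pairing} and Lemma~\ref{lem:key}, are proved in Section~\ref{sec:proofs}.

\subsection{A Skew-Symmetric Vote}

Fix a vertex $v$, and let $C_1,\ldots,C_r$ be its indifference classes from best to worst. We regard $\bot$ as forming class $r+1$. The prefix counts of a feasible set $X\subseteq\delta(v)$ are
\[
p_0(X)=0,\qquad
p_i(X)=|X\cap(C_1\cup\cdots\cup C_i)|\quad(1\le i\le r),\qquad
p_{r+1}(X)=\capa(v).
\]
For integers $h,k$, let
\[
\psi(h,k)=\tfrac12\bigl(|h^+-k^+|-|h^--k^-|\bigr).
\]
For feasible sets $X,Y$, define
\begin{equation}\label{eq:beta}
\beta_v(X,Y)=\sum_{i=1}^{r+1}\psi\bigl(p_{i-1}(X)-p_{i-1}(Y),\ p_i(X)-p_i(Y)\bigr).
\end{equation}
Since $\psi(-h,-k)=-\psi(h,k)$, we have $\beta_v(Y,X)=-\beta_v(X,Y)$.

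\begin{lemma}\label{lem:pairing}
For all feasible $X,Y\subseteq\delta(v)$, some pairing of $(X,Y)$ has value $\beta_v(X,Y)$.
\end{lemma}

In particular, $\vote_v(X,Y)\le\beta_v(X,Y)\le-\vote_v(Y,X)$.

\subsection{The Extended Formulation and the Game}

For each vertex $v$, with classes $C_1,\ldots,C_r$ as above, let $T_v$ be the set of integer triples $(i,j,k)$ such that:
\begin{itemize}
\item $1\le i\le r+1$ and $0\le j\le k\le\capa(v)$;
\item if $i=1$, then $j=0$;
\item if $i=r+1$, then $j\ge\low(v)$ and $k=\capa(v)$.
\end{itemize}

For $(i,j,k)\in T_v$, the variable $z_v(i,j,k)$ stands for the event that the set chosen at $v$ has $p_{i-1}=j$ and $p_i=k$. For $i\le r$ and $e\in C_i$, the variable $x_v(e,j,k)$ stands for this event together with the event that $e$ is chosen. There is also a variable $y_e$ for each $e\in E$.

Let $\Q$ be the polytope of non-negative vectors $q=(x,y,z)$ that satisfy the following constraints at every vertex $v$. All triples range over $T_v$.
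\begin{align}
\sum_k z_v(1,0,k)&=1,\label{c1}\\
\sum_j z_v(i,j,k)&=\sum_\ell z_v(i+1,k,\ell)
  &&(1\le i\le r,\ 0\le k\le\capa(v)),\label{c2}\\
x_v(e,j,k)&\le z_v(i,j,k)
  &&(i\le r,\ e\in C_i,\ (i,j,k)\in T_v),\label{c3}\\
\sum_{e\in C_i}x_v(e,j,k)&=(k-j)\,z_v(i,j,k)
  &&(i\le r,\ (i,j,k)\in T_v),\label{c4}\\
\sum_{j,k}x_v(e,j,k)&=y_e
  &&(e\in\delta(v)).\label{c5}
\end{align}
There are $O(mc^2)$ variables and constraints, where $c=1+\max_v\capa(v)\le m+1$. Every $b$-matching $M$ gives a $0/1$ point $q^M\in\Q$ by the intended meaning of the variables. The $y$-part of this point is $\chi^M$.

Different vertices are linked only through the variables $y_e$. At a single vertex, a point of $\Q$ does describe a lottery.

\begin{lemma}\label{lem:local}
Let $q=(x,y,z)\in\Q$ and let $v$ be a vertex. There is a random feasible set $Y_v\subseteq\delta(v)$ such that, for all $e\in\delta(v)$ and $(i,j,k)\in T_v$,
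\[
\Pr[e\in Y_v]=y_e
\qquad\text{and}\qquad
\Pr[p_{i-1}(Y_v)=j,\ p_i(Y_v)=k]=z_v(i,j,k).
\]
\end{lemma}

\begin{proof}
Let $P_0=0$. Given $P_{i-1}=j$, choose $P_i=k$ with probability proportional to $z_v(i,j,k)$. By~\eqref{c1}, \eqref{c2}, and induction on $i$, we have $\Pr[P_{i-1}=j,\ P_i=k]=z_v(i,j,k)$.

Suppose $i\le r$, $P_{i-1}=j$, and $P_i=k$. By~\eqref{c3} and~\eqref{c4}, the vector with entries $x_v(e,j,k)/z_v(i,j,k)$ for $e\in C_i$ lies in $[0,1]^{C_i}$, and its entries add up to the integer $k-j$. Such a vector is a convex combination of incidence vectors of $(k-j)$-subsets of $C_i$. Choose $Y_v\cap C_i$ according to this combination.

Then $p_i(Y_v)=P_i$ for all $i$. The size of $Y_v$ is $P_r$, which lies between $\low(v)$ and $\capa(v)$ by the definition of $T_v$. Finally, \eqref{c3} and~\eqref{c5} give $\Pr[e\in Y_v]=y_e$. \qed
\end{proof}

For $q=(x,y,z)$ and $q'=(x',y',z')$, define
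\[
F(q,q')=\sum_{v\in A\cup B}\ \ \sum_{(i,j,k),\,(i,j',k')\in T_v}
z_v(i,j,k)\,z'_v(i,j',k')\,\psi(j-j',k-k').
\]
The form $F$ is bilinear and skew-symmetric. Let $M$ be a $b$-matching, and let $Y_v$ be the random sets that Lemma~\ref{lem:local} gives for $q\in\Q$. By~\eqref{eq:beta},
\begin{equation}\label{eq:expect}
F(q^M,q)=\sum_{v\in A\cup B}\mathbb{E}\bigl[\beta_v(M(v),Y_v)\bigr].
\end{equation}
Call $q^*\in\Q$ an {\em equilibrium} if $F(q,q^*)\le0$ for all $q\in\Q$.

\begin{lemma}\label{lem:lp}
If $\Q\ne\emptyset$, then an equilibrium exists and can be computed in polynomial time.
\end{lemma}

\begin{proof}
By the minimax theorem, $\min_{q'\in\Q}\max_{q\in\Q}F(q,q')$ equals $\max_{q\in\Q}\min_{q'\in\Q}F(q,q')$. By skew-symmetry, these two numbers are negatives of each other. So both are $0$, and an equilibrium exists.

After adding slack variables, write $\Q=\{q\ge0:Dq=d\}$ and $F(q,q')=q^\top Sq'$. By LP duality, $q^*$ is an equilibrium if and only if there is a vector $u$ with
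\[
Dq^*=d,\qquad q^*\ge0,\qquad D^\top u\ge Sq^*,\qquad d^\top u\le0.
\]
This is a linear system of polynomial size in $(q^*,u)$. \qed
\end{proof}

The next lemma connects the game with strong popularity.

\begin{lemma}\label{lem:key}
Let $M$ be strongly popular and let $q=(x,y,z)\in\Q$. Then $F(q^M,q)\ge0$. If $F(q^M,q)=0$, then the following hold.
\begin{enumerate}
\item[(i)] $y(\delta(v))=|M(v)|$ for every vertex $v$.
\item[(ii)] If $\low(v)=\capa(v)$ for every vertex $v$, then $y=\chi^M$.
\end{enumerate}
\end{lemma}

\paragraph{\bf The Algorithm.}
\begin{enumerate}
\item Compute an equilibrium for the given quotas. Let $y^*$ be its $y$-part.
\item Check that $k_v=y^*(\delta(v))$ is an integer for every $v$.
\item Compute an equilibrium for the instance in which both quotas of each vertex $v$ equal $k_v$. Let $y^{**}$ be its $y$-part.
\item Check that $y^{**}$ is the incidence vector of a strongly popular $b$-matching of the original instance. If so, return this $b$-matching.
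\end{enumerate}
If a polytope is empty or a check fails, report that there is no strongly popular $b$-matching.

\medskip

\noindent{\em Proof of Theorem~\ref{thm:main}.}
The algorithm runs in polynomial time by Lemma~\ref{lem:lp} and Corollary~\ref{cor:test}. Step~4 ensures that any $b$-matching it returns is strongly popular.

Suppose a strongly popular $b$-matching $M$ exists. Then $q^M\in\Q$, so Step~1 finds an equilibrium $q^*$, and $F(q^M,q^*)\le0$. By Lemma~\ref{lem:key}, equality holds and $k_v=|M(v)|$ for all $v$.

Hence $M$ is a $b$-matching of the instance in Step~3. Every $b$-matching of that instance is also one of the original instance, and $\Delta$ is unchanged. So $M$ is strongly popular in the new instance as well. Lemma~\ref{lem:key}(ii), applied to the new instance, gives $y^{**}=\chi^M$. Thus the algorithm returns $M$. \qed

\medskip

\noindent{\em Remark.}
The first equilibrium can be fractional, even when $M$ exists. Let $G$ be the complete bipartite graph on $\{a_1,a_2\}\cup\{b_1,b_2\}$ with $\low\equiv0$. The vertex $a_1$ has capacity~2 and the others have capacity~1. Let $a_1$ prefer $b_1$ to $b_2$, let $a_2$ be indifferent, and let both $b_1$ and $b_2$ prefer $a_2$ to $a_1$. Comparing with the seven other $b$-matchings shows that $\{a_1b_1,a_2b_2\}$ is strongly popular.

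Now let $q^*$ be the point in which $a_1$ takes both of its edges or neither with equal probability, and every other vertex takes one of its two edges uniformly at random. For every $q=(x,y,z)\in\Q$,
\[
F(q,q^*)=-4+\tfrac32\,y(E)+y(\delta(a_2))\le-4+3+1=0.
\]
So $q^*$ is an equilibrium. It has the right degrees, but all its edge values are $1/2$.

\subsection{Proofs of Our Technical Lemmas}\label{sec:proofs}

\noindent{\em Proof of Lemma~\ref{lem:pairing}.}
Pad the smaller of $X\setminus Y$ and $Y\setminus X$ with copies of $\bot$. Call the members of the two resulting collections $X$-items and $Y$-items. Let $h_i=p_i(X)-p_i(Y)$, so that $h_0=h_{r+1}=0$. In each class $i$, including class $r+1$, the number of $X$-items minus the number of $Y$-items is $h_i-h_{i-1}$.

Within each class, pair as many $X$-items with $Y$-items as possible. These pairs have value $0$. In class $i$ there remain $|h_i-h_{i-1}|$ items, all from the same side.

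List the remaining items from the best class to the worst. Read this list as a walk on the integers that starts at $0$, goes up by one at each $X$-item, and goes down by one at each $Y$-item. The items of class $i$ take the walk monotonically from $h_{i-1}$ to $h_i$, and the walk ends at $0$.

Fix an integer $t\ge0$. The steps between heights $t$ and $t+1$ alternate in direction. The first goes up and the last goes down. Pair each up-step among them with the next down-step among them. In such a pair the $X$-item comes first. The two items lie in different classes, since all steps of one class have the same direction. So the pair has value $+1$.

In the same way, pair each down-step between heights $-t$ and $-t-1$ with the next up-step between these heights. Each such pair has value $-1$.

All items are now paired. The walk makes $\sum_i|h_i^+-h_{i-1}^+|$ steps above zero and $\sum_i|h_i^--h_{i-1}^-|$ steps below zero. The value of our pairing is half the difference of these two numbers, which is $\beta_v(X,Y)$. \qed

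\medskip

\noindent{\em Proof of Lemma~\ref{lem:key}.}
For each vertex $v$, draw $Y_v$ as in Lemma~\ref{lem:local}, and take a pairing of $(M(v),Y_v)$ with value $\beta_v(M(v),Y_v)$, as in Lemma~\ref{lem:pairing}. Since $Y_v$ is feasible, each pair in this pairing is an exchange at $v$.

For an arc of $H_M$ with label $v$, let its $\varphi$-value be the probability that its exchange occurs in the pairing at $v$. By~\eqref{eq:expect}, the total cost of $\varphi$ is $F(q^M,q)$.

We claim that $\varphi$ is a flow. Let $e\in E$ and let $v$ be either endpoint of $e$. The edge $e$ occurs in the pairing at $v$ exactly when $e\in M(v)\oplus Y_v$, and then it occurs once. This event has probability $1-y_e$ if $e\in M$, and probability $y_e$ otherwise. So the total $\varphi$-value of the arcs with label $v$ at the node $e$ is $|y_e-\chi^M_e|$, for both endpoints $v$. The arcs labeled by one endpoint enter $e$, and those labeled by the other leave it. Hence $\varphi$ is conserved at $e$, and the flow through $e$ is $|y_e-\chi^M_e|$.

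Sources have no entering arcs and sinks have no leaving arcs. So $\varphi$ decomposes into a family $\mathcal R$ of cycles and source-sink paths with coefficients $\lambda_R>0$. Adding up the costs, and then the flow through each node, gives
\begin{equation}\label{eq:decomp}
F(q^M,q)=\sum_{R\in\mathcal R}\lambda_R\,\cost(R),
\qquad
y-\chi^M=\sum_{R\in\mathcal R}\lambda_R\bigl(\chi^{M\oplus R}-\chi^M\bigr).
\end{equation}
By Lemma~\ref{lem:char}, cycles and open paths have positive cost, and closed paths have non-negative cost. Thus $F(q^M,q)\ge0$.

Suppose $F(q^M,q)=0$. Then $\mathcal R$ consists of closed paths only. A closed path has the same edge nodes as the cycle obtained by joining its ends, as in the proof of Lemma~\ref{lem:char}. So $M\oplus R$ has the same degrees as $M$ for every $R\in\mathcal R$. The second equation in~\eqref{eq:decomp} now gives~(i).

If $\low(v)=\capa(v)$ for all $v$, then no exchange involves $\bot$, and $H_M$ has no closed path. Hence $\mathcal R$ is empty and $y=\chi^M$. This proves~(ii). \qed

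\section{Extensions}\label{sec:ext}

\subsection{Min-Cost $b$-Matchings}

Lower quotas let us restrict the election to the optimal solutions of any linear objective, such as the max-size $b$-matchings.

\begin{corollary}\label{cor:cost}
Given rational edge costs, we can find in polynomial time a min-cost $b$-matching $M$ with $\Delta(M,N)>0$ for all other min-cost $b$-matchings $N$, or decide that none exists.
\end{corollary}

\begin{proof}
Since $G$ is bipartite, the system $0\le y_e\le1$, $\low(v)\le y(\delta(v))\le\capa(v)$ describes the convex hull of the $b$-matchings~\cite{Sch03}. The min-cost $b$-matchings are the integral points of a face of this polytope. By linear programming, find the inequalities that are tight on all of this face.

If a degree inequality at $v$ is tight, set both quotas of $v$ to its right-hand side. Delete each edge with $y_e=0$ on the face. Delete each edge with $y_e=1$ on the face, and decrease the quotas of its endpoints by one, keeping the lower quotas non-negative. The $b$-matchings of the new instance correspond to the min-cost $b$-matchings of the old one. Edges common to two $b$-matchings do not affect $\Delta$, so Theorem~\ref{thm:main} applies. \qed
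\end{proof}

\subsection{Partial Orders}

When $v$ has a partial order on $\delta(v)$, let $s_v(e,f)=0$ for incomparable edges $e,f$. All other definitions stay the same.

\begin{theorem}\label{thm:partial}
Fix a constant $K$. Theorem~\ref{thm:main} still holds if vertices of capacity at most $K$ may have arbitrary partial orders.
\end{theorem}

\begin{proof}
The proofs in Section~\ref{sec:prelim} do not use the weak orders. At a vertex $v$ with a partial order, replace~\eqref{c1}--\eqref{c5} by an explicit probability distribution $z_v$ on the $O(m^K)$ feasible sets, with $y_e=\sum_{Y\ni e}z_v(Y)$ for $e\in\delta(v)$. Lemma~\ref{lem:local} is then immediate at $v$. Put
\[
\beta_v(X,Y)=\tfrac12\bigl(\vote_v(X,Y)-\vote_v(Y,X)\bigr),
\]
and let $v$ contribute $\sum_{X,Y}z_v(X)z'_v(Y)\beta_v(X,Y)$ to $F$.

The function $\beta_v$ is skew-symmetric. It is the average of the least and the greatest value of a pairing, so it is the expected value of a random pairing. Use this random pairing in the proof of Lemma~\ref{lem:key}. The rest of the argument is unchanged. \qed
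\end{proof}

\subsection{Weighted Voters}

The bound on closed paths in Lemma~\ref{lem:char} uses that all votes have weight one. Weights can be handled if a vertex may leave edges unpaired on both sides, in the spirit of the weakly feasible pairings of~\cite{CKY24}.

Let $\low\equiv0$, and give each vertex $v$ a positive integer weight $\omega_v$, encoded in binary. A {\em loose pairing} of $(X,Y)$ is defined like a pairing, except that we add $\capa(v)-|X|$ copies of $\bot$ to $X\setminus Y$ and $\capa(v)-|Y|$ copies to $Y\setminus X$. Let $\Delta^\circ(M,N)$ be the sum over all $v$ of $\omega_v$ times the least value of a loose pairing of $(M(v),N(v))$.

\begin{theorem}\label{thm:weights}
We can find in polynomial time a $b$-matching $M$ with $\Delta^\circ(M,N)>0$ for all $b$-matchings $N\ne M$, or decide that none exists.
\end{theorem}

\begin{proof}
Multiply the cost of each arc with label $v$, and the contribution of $v$ to $F$, by $\omega_v$. We claim that $M$ has the required property if and only if all cycles and all source-sink paths in $H_M$, closed ones included, have positive cost.

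Let $R$ be such a cycle or path, and let $N=M\oplus R$. Its arcs, together with pairs $(\bot,\bot)$, form a loose pairing at every vertex. This also holds at the end vertex $v$ of a closed path, because there $|M(v)|=|N(v)|<\capa(v)$. So $\cost(R)\ge\Delta^\circ(M,N)$, which gives one direction.

Conversely, take least-value loose pairings for $M$ and any $N\ne M$, and discard the pairs $(\bot,\bot)$. The remaining pairs are exchanges. Their arcs split into a non-empty family of cycles and source-sink paths of total cost $\Delta^\circ(M,N)$. This proves the claim.

The condition in the claim can be tested as in Corollary~\ref{cor:test}. If $M$ satisfies it, then~\eqref{eq:decomp} shows that $F(q^M,q)>0$ unless $y=\chi^M$. Hence every equilibrium has $y=\chi^M$. So we compute one equilibrium and test its $y$-part. \qed
\end{proof}

\section{Conclusions and Open Problems}

Strongly popular $b$-matchings in bipartite graphs can be found in polynomial time, with no restriction on ties or capacities. The algorithm solves two linear programs and then runs a shortest path test.

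Our proof leaves three cases open. The first is non-bipartite graphs with general capacities, where the flow in Lemma~\ref{lem:key} need not decompose into $b$-matchings. The second is partial orders at vertices of unbounded capacity. The third is weighted voters under the pairing rule of Definition~\ref{def:strong}, where closed paths may have negative cost. It would also be interesting to find a combinatorial algorithm for Theorem~\ref{thm:main}.

\end{document}
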